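\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pf}{\noindent {\em Proof}: }

\begin{document}

\title{A short count of the independent sets of a given size in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galvin found the asymptotics of the number of independent sets of size $t$ in the hypercube $Q_d$ for $t/2^{d-1}$ above $1-1/\sqrt{2}$, together with nearly matching bounds for $t/2^{d-1}$ down to order $\log d/d^{1/3}$. His proof and its later refinements depend on a weighted form of Sapozhenko's container lemma.

We give a short proof from first principles. H\"older's inequality and an elementary inequality of Talagrand show that each container carries so little weight that greedily built containers suffice. The argument works down to order $\log d/\sqrt{d}$. It also yields Galvin's partial unimodality theorem for $Q_d$, with a smaller gap around the middle.
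\end{abstract}

\section{Introduction and statement of results}

Let $Q_d$ be the hypercube on $\{0,1\}^d$, and let $\cE$ and $\cO$ be its classes of even and odd vertices, each of size $n=2^{d-1}$. Write $i_t(Q_d)$ for the number of independent sets with $t$ vertices. Throughout, $\log=\log_2$, $d$ is sufficiently large, and asymptotic statements are as $d\to\infty$, uniformly in all other parameters.

For $t\geq 1$ the subsets of $\cE$ and of $\cO$ give $i_t(Q_d)\geq 2\binom{n}{t}$. Korshunov and Sapozhenko \cite{KS} showed that the corresponding bound on the total number of independent sets is asymptotically short by a factor of $\sqrt{e}$. For sets of a fixed size, Galvin \cite[Theorem 1.11]{Gseq} showed that the correction is governed by
$$
\mu=t\left(1-\frac{t}{n}\right)^{d-1}.
$$
We give a simpler proof of his theorem. In the original, the left-hand side of (\ref{range1}) is $c\log d/d^{1/3}$, so the statement below contains his.

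\begin{thm} \label{thm-main}
There is a constant $c>0$ with the following property. If
\begin{equation} \label{range1}
\frac{c\log d}{\sqrt{d}}\leq \frac{t}{n}\leq 1-\frac{1}{\sqrt{2}}+\frac{2\log d}{d},
\end{equation}
then $i_t(Q_d)=\binom{n}{t}\exp\{(1+o(1))\mu\}$. If
\begin{equation} \label{range2}
1-\frac{1}{\sqrt{2}}+\frac{2\log d}{d}\leq \frac{t}{n}\leq 1,
\end{equation}
then $i_t(Q_d)\sim 2\binom{n}{t}e^{\mu}$.
\end{thm}

Galvin's application \cite[Theorem 1.13]{Gseq} is that $i_t(Q_d)$ increases from the start of the range (\ref{range2}) up to $n/2-15d^2$, and decreases from $n/2+5d^4$ on. A double count gives a little more.

\begin{thm} \label{thm-uni}
There are constants $c,C>0$ such that $i_t(Q_d)<i_{t+1}(Q_d)$ for $cn\log d/\sqrt{d}\leq t\leq n/2-Cd$, and $i_t(Q_d)>i_{t+1}(Q_d)$ for $n/2+Cd\leq t<n$.
\end{thm}

The difficulty in both theorems is to rule out large clusters of vertices in the less occupied class. Write $N(A)$ for the neighbourhood of $A$. Call a subset $A$ of one class {\em small} if $|N(A)|\leq 3n/4$. Call a nonempty set of vertices {\em $r$-linked} if it becomes connected when vertices at distance at most $r$ are joined. Let $\cG(g)$ be the family of small $2$-linked sets $A\subseteq\cE$ with $|N(A)|=g$. For $0<p<1$ put
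$$
q=1-p,\qquad \lambda=p/q,\qquad w(A)=\lambda^{|A|}q^{|N(A)|}.
$$

\begin{lemma} \label{lem-main}
If $c\log d/\sqrt{d}\leq p<1$, where $c=10^5$, then for every $g$,
$$
\sum_{A\in\cG(g)}w(A)\leq 2^d q^{g/(400\sqrt{d})}.
$$
\end{lemma}

Estimates of this kind originate with Sapozhenko \cite{Sap} (see \cite{Gexp} for an exposition). The weighted version on which \cite{Gseq} relies is proved in \cite{Gthr}. That proof classifies the sets $A$ by the sizes of their closures and neighbourhoods. It builds a first approximation to $A$ by random sampling and the Lov\'asz--Stein covering theorem, refines it greedily, and reconstructs $A$ in one of two ways. It is then combined with a vertex isoperimetric theorem for the cube.

Park \cite{Park} sharpened Sapozhenko's bound for $\lambda=1$. Jenssen, Malekshahian and Park \cite{JMP} reached $\lambda$ of order $\log^2 d/\sqrt{d}$ by iterating the refinement; their lemma, unlike ours, covers a wide class of expanders. Jenssen, Perkins and Potukuchi \cite{JPP}, building on \cite{JP}, found the asymptotics of $i_t(Q_d)$ at every fixed density, using the cluster expansion and a local limit theorem on top of the lemma of \cite{Gthr}. Hadas and Peled \cite{HP} used entropy to prove long-range order for $\lambda$ down to order $\log d/d$, but their bounds do not have the precision of Theorem \ref{thm-main}.

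Our proof of Lemma \ref{lem-main}, in Section \ref{sec-lemma}, keeps only the greedy step of Sapozhenko's argument. The new point is Lemma \ref{lem-weight}: even a crude container has total weight at most $q^{\Omega(g/\sqrt{d})}$. This saving pays for $d^{O(g/d)}$ containers, so the closures, the random sampling, the covering theorem and the reconstruction can all be dropped. In Section \ref{sec-thms} we pass to sets of a fixed size through a single multiplicative inequality (Lemma \ref{lem-transfer}), which replaces the analysis of three types of sets in \cite{Gseq}.

The tools are known, and we include their short proofs. The greedy construction is Sapozhenko's, and is close to the algorithm of Kleitman and Winston \cite{KW}. Lemma \ref{lem-holder} is a variant of the entropy bounds of Kahn \cite{Kahn} and Galvin and Tetali \cite{GT}, derived from Finner's form of H\"older's inequality \cite{Finner} in the manner of Lubetzky and Zhao \cite{LZ}. Containers have been combined with entropy before, notably by Kahn and Park and by Peled and Spinka; see the survey \cite{Survey}. Inequalities that mix vertex and edge boundaries, as Lemma \ref{lem-iso} does, were studied by Kahn and Park \cite{KP} in order to count maximal independent sets.

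\section{Proof of Lemma \ref{lem-main}} \label{sec-lemma}

\subsection{Preliminaries}

For $r\in\{2,6\}$, the number of $r$-linked sets with at most $s$ vertices is at most
\begin{equation} \label{eq-linked}
2^d d^{2rs}.
\end{equation}
Indeed, walking around a spanning tree lists such a set, with repetitions, as a sequence of $2\lfloor s\rfloor$ vertices, each within distance $r$ of the previous one, and a ball of radius $r$ has at most $d^r$ vertices.

For $W\subseteq\{0,1\}^r$, let $h_W(x)$ be the number of neighbours of $x$ outside $W$ if $x\in W$, and $0$ otherwise. The next lemma is due to Talagrand \cite{Tal}.

\begin{lemma} \label{lem-tal}
If $|W|=\alpha 2^r$ and $x$ is uniform in $\{0,1\}^r$, then $\E\sqrt{h_W(x)}\geq\alpha(1-\alpha)$.
\end{lemma}

\pf We use induction on $r$, the case $r=0$ being trivial. Let $W_0,W_1$ be the sections of $W$ along the last coordinate, labelled so that their densities satisfy $\delta=\alpha_1-\alpha_0\geq 0$, and put $\phi_i=\alpha_i(1-\alpha_i)$. On one half of the cube $h_W\geq h_{W_0}$, and on the other $h_W=h_{W_1}+{\bf 1}_{W_1\setminus W_0}$. By convexity of the Euclidean norm in the plane and induction,
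$$
2\,\E\sqrt{h_W}\geq\phi_0+\sqrt{\phi_1^2+\delta^2}\geq\phi_0+\phi_1+\frac{\delta^2}{2}=2\alpha(1-\alpha),
$$
where the second inequality holds because $\phi_1+\delta^2/4\leq 1$. \qed

\medskip

For $S\subseteq\cE$ and $F\subseteq\cO$, let $H(S,F)$ be the set of edges from $S$ to $\cO\setminus F$. We identify a subgraph with its set of edges.

\begin{lemma} \label{lem-iso}
If $|S|\leq 5n/6$ then $|S|/6\leq\sqrt{d}\,(|F|-|S|)+2|H(S,F)|$.
\end{lemma}

\pf Write $H=H(S,F)$, and choose a coordinate direction used by at most $|H|/d$ edges of $H$. Deleting this coordinate maps each of $\cE$ and $\cO$ bijectively to $\{0,1\}^{d-1}$. An even and an odd vertex are adjacent exactly when their images are equal or adjacent. So the images $S^*,F^*$ of $S,F$ satisfy $|S^*\setminus F^*|\leq|H|/d$, and hence
$$
|F^*\setminus S^*|\leq|F|-|S|+|H|/d.
$$
Let $W$ be the complement of $S^*$. By Lemma \ref{lem-tal},
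$$
\frac{|S|}{6}\leq\sum_{x\in W}\sqrt{h_W(x)}\leq\sqrt{d}\,|F^*\setminus S^*|+\sum_{x\in W\setminus F^*}h_W(x).
$$
The last sum counts distinct edges of $H$, and the lemma follows. \qed

\begin{lemma} \label{lem-holder}
Let $b$ be a positive integer with $q^b\leq 1/4$. Let $M$ be a set of edges from $S\subseteq\cE$ to $\cO$ with maximum degree at most $b$, and let $N_M$ denote neighbourhood in $M$. Then
$$
\sum_{A\subseteq S}\lambda^{|A|}q^{|N_M(A)|}\leq q^{-|S|+|M|/(2b)}.
$$
\end{lemma}

\pf Let $f_v$ be nonnegative functions of finitely many independent random bits, with each bit an argument of at most $b$ of the functions. Finner's inequality \cite{Finner} states that
\begin{equation} \label{eq-finner}
\E\prod_v f_v\leq\prod_v\left(\E f_v^b\right)^{1/b}.
\end{equation}
(H\"older's inequality gives this when $\E$ is replaced by the average $\E_u$ over a single bit $u$. Now repeat with the functions $(\E_u f_v^b)^{1/b}$ and the next bit.)

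Let $A$ contain each vertex of $S$ independently with probability $p$. For $v\in\cO$ put $f_v=q$ if $v\in N_M(A)$, and $f_v=1$ otherwise. The sum in the lemma is $q^{-|S|}\E\prod_v f_v$. If $v$ has degree $j$ in $M$ and $y=q^b$, then concavity of $z\mapsto z^{j/b}$ and the bound $2y\leq\sqrt{y}$ give
$$
\E f_v^b=(1-y)y^{j/b}+y\leq\big((1-y)y+y\big)^{j/b}\leq y^{j/(2b)}=q^{j/2}.
$$
These degrees sum to $|M|$, so (\ref{eq-finner}) gives the result. \qed

\subsection{Greedy containers} \label{sec-greedy}

Put $k=d/12$. A {\em container} is a pair $(S,F)$, with $S\subseteq\cE$ and $F\subseteq\cO$, such that $|S|\leq 5n/6$ and $H(S,F)$ has maximum degree at most $k$. It {\em holds} $A$ if $A\subseteq S$ and $F\subseteq N(A)$.

\begin{lemma} \label{lem-cont}
There is a family of at most $2^d d^{312g/d}$ containers such that every $A\in\cG(g)$ is held by one of them.
\end{lemma}

\pf For sets $X,Y$ in opposite classes, there is $T\subseteq X$ with $|T|\leq|Y|/k$ such that every vertex of $X$ has at most $k$ neighbours in $Y\setminus N(T)$. To find it, start with $T=\emptyset$ and keep adding a vertex that violates the condition.

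Apply this to $(X,Y)=(A,N(A))$ to get $T$, and set
$$
S_0=\{u\in\cE:|N(u)\setminus N(T)|\leq k\}.
$$
Each vertex of $S_0$ sends at least $11d/12$ edges to $N(T)$. So, for any $A\subseteq\cE$,
\begin{equation} \label{eq-first}
T\subseteq A\subseteq S_0,\qquad |T|\leq\frac{12|N(A)|}{d},\qquad |S_0|\leq\frac{12}{11}|N(T)|.
\end{equation}
For $A\in\cG(g)$ we get $|S_0|\leq 12g/11\leq 5n/6$. Apply the same procedure to $(X,Y)=(N(S_0)\setminus N(A),S_0)$ to get $T'$, and set
$$
S=S_0\setminus N(T'),\qquad F=N(T)\cup\{v\in\cO:|N(v)\cap S|>k\}.
$$
By the definitions of $S_0$ and $F$ this is a container. It holds $A$: we have $A\subseteq S$ because $T'$ misses $N(A)$, and $F\subseteq N(A)$ because no vertex outside $N(A)$ has more than $k$ neighbours in $S$.

The container is determined by the set $T\cup T'$, whose even and odd parts are $T$ and $T'$, and whose size is at most $(g+|S_0|)/k\leq 26g/d$. Every vertex of $S_0$ is within distance $2$ of $T$. Since $T\subseteq A\subseteq S_0$ and $A$ is $2$-linked, $T$ is $6$-linked. Since $T'\subseteq N(S_0)$, so is $T\cup T'$. Now use (\ref{eq-linked}). \qed

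\subsection{The weight of a container}

\begin{lemma} \label{lem-weight}
For $p$ as in Lemma \ref{lem-main}, let $Z$ be the sum of $w(A)$ over the sets $A\in\cG(g)$ held by a given container $(S,F)$. Then $Z\leq q^{g/(200\sqrt{d})}$.
\end{lemma}

\pf Since $Z\leq(1+\lambda)^{|S|}q^g=q^{g-|S|}$, we may assume $|S|\geq g/2$. Put $b=\lceil\sqrt{d}\,\rceil$, so that $b\leq k$ and $q^b\leq e^{-pb}\leq 1/4$. Let $M$ be a maximal subset of $H=H(S,F)$ with maximum degree at most $b$, and put $m=|M|/b$. Every $A$ held by the container has $|N(A)|\geq|F|+|N_M(A)|$, so Lemma \ref{lem-holder} gives
$$
Z\leq q^x,\qquad\mbox{where } x=|F|-|S|+m/2.
$$

It remains to bound $x$ from below. Let $U$ be the set of vertices of degree $b$ in $M$. It has at most $m$ vertices in each class, and by maximality it meets every edge of $H\setminus M$. Hence $|H|\leq bm+2km\leq dm/4$. Counting the edges at $S$ gives $d|S|\leq d|F|+|H|$, and therefore
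$$
m\leq 4x.
$$
Now apply Lemma \ref{lem-iso} to $S'=S\setminus U$ and $F'=F\cup(U\cap\cO)$. Since $H(S',F')\subseteq M$,
$$
\frac{|S|-m}{6}\leq\sqrt{d}\,(|F|-|S|+2m)+2bm\leq b\left(x+\frac{7m}{2}\right)\leq 15bx.
$$
Thus $g/2\leq|S|\leq(90b+4)x\leq 100\sqrt{d}\,x$. \qed

\medskip

By Lemmas \ref{lem-cont} and \ref{lem-weight}, the sum in Lemma \ref{lem-main} is at most $2^d d^{312g/d}q^{g/(200\sqrt{d})}$. Since $q\leq e^{-p}$, we have
$$
q^{g/(400\sqrt{d})}\leq e^{-250g\log d/d}\leq d^{-312g/d},
$$
and Lemma \ref{lem-main} follows.

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-uni}} \label{sec-thms}

\subsection{Preliminaries}

The only independent sets of size $n$ are $\cE$ and $\cO$, which settles Theorem \ref{thm-main} for $t=n$. From now on take $c=10^5$ and $p=t/n$, and assume $c\log d/\sqrt{d}\leq p<1$. Then $\mu=npq^{d-1}$. We measure errors by
$$
\varepsilon=d^2\sqrt{n}\,q^{d-2}.
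$$
Since $q^{d-3}\leq e^{-\sqrt{d}}$, we have
\begin{equation} \label{eq-sizes}
\mu\leq te^{-\sqrt{d}}\qquad\mbox{and}\qquad \varepsilon^2/\mu=d^4q^{d-3}/p=o(1).
\end{equation}
Since $t$ is a mode of the binomial distribution with parameters $n$ and $p$,
\begin{equation} \label{eq-mode}
\binom{n}{t}\lambda^tq^n\geq\frac{1}{n+1}\geq e^{-d}.
\end{equation}

Let $A\subseteq\cE$ have $|A|=a$ and $|N(A)|=g$, so that $a\leq g$. There are $\binom{n-g}{t-a}$ independent sets of size $t$ with even part $A$. In terms of falling factorials,
\begin{equation} \label{eq-ratio}
\binom{n-g}{t-a}=\binom{n}{t}\frac{(t)_a\,(n-t)_{g-a}}{(n)_g}\qquad(0\leq a\leq g\leq n).
\end{equation}
As in \cite{Gseq}, we compare the last fraction with $w(A)$. We do so with an error factor that is multiplicative over the components of $A$.

\begin{lemma} \label{lem-transfer}
With $\eta=\sqrt{d/n}$, we have $\binom{n-g}{t-a}\leq\binom{n}{t}w(A)e^{\eta g}$.
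\end{lemma}

\pf If $g\leq\sqrt{dn}$, then $(n)_g\geq n^ge^{-g^2/n}\geq n^ge^{-\eta g}$, while the numerator in (\ref{eq-ratio}) is at most $t^a(n-t)^{g-a}=n^gw(A)$. If $g>\sqrt{dn}$, then $\eta g>d$, and we divide the inequality $\binom{n-g}{t-a}\lambda^{t-a}q^{n-g}\leq 1$ by (\ref{eq-mode}). \qed

\medskip

Next we sum the weights by decomposing into components, following \cite{Gthr}.

\begin{lemma} \label{lem-sum}
For $0\leq\theta\leq 1/d$,
$$
\sum_{A\subseteq\cE~{\rm small}}w(A)e^{\theta|N(A)|}\leq\exp\left\{\mu e^{\theta d}+O(\varepsilon^2)\right\}.
$$
\end{lemma}

\pf The maximal $2$-linked subsets of a small set are small and have disjoint neighbourhoods, so the summand factorizes over them. By $1+z\leq e^z$, the sum is at most $e^\Sigma$, where
$$
\Sigma=\sum_g e^{\theta g}\sum_{A\in\cG(g)}w(A).
$$
Singletons contribute $\mu e^{\theta d}$ to $\Sigma$. There are at most $nd^2$ pairs that are $2$-linked, each with $g=2d-2$, and they contribute at most $e^2nd^2q^{2d-4}=O(\varepsilon^2)$. All other sets have $g\geq 3d-6$, since two vertices have at most two common neighbours.

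Suppose $3d-6\leq g\leq d^3$. A nonempty subgraph of $Q_d$ with minimum degree at least $j$ has at least $2^j$ vertices (split along a coordinate that is not constant and use induction). By repeatedly deleting a vertex of least degree, we see that any $\ell$ vertices span at most $\ell\log\ell$ edges. Applied to $A\cup N(A)$, this gives $d|A|\leq 2g\log(2g)$, so $|A|\leq s:=8g\log d/d$ and $w(A)\leq q^{g-s}$. By (\ref{eq-linked}), and because $\log^2d/d=o(p)$, this value of $g$ contributes at most
$$
2^dd^{4s}e^{g/d}q^{g-s}=2^dq^{(1-o(1))g}\leq 2^dq^{2d}.
$$

By Lemma \ref{lem-main}, each $g$ with $d^3<g\leq n$ contributes at most
$$
2^de^{g/d}q^{g/(400\sqrt{d})}\leq 2^dq^{g/(800\sqrt{d})}\leq 2^dq^{d^2}\leq q^{2d}.
$$
These two ranges together give at most $(d^3+1)2^dq^{2d}=O(\varepsilon^2)$. \qed

\begin{lemma} \label{lem-large}
At most $e^{-n/d}\binom{n}{t}$ independent sets $I$ of size $t$ have neither $I\cap\cE$ nor $I\cap\cO$ small.
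\end{lemma}

\pf Take $T$ and $S_0$ as in (\ref{eq-first}) for $A=I\cap\cE$. Since $|T|\leq 12n/d$, there are at most $d^{12n/d}$ choices for $T$. Each determines the sets $S_0\supseteq I\cap\cE$ and $\cO\setminus N(T)\supseteq I\cap\cO$. By (\ref{eq-first}), one of these two sets has at most $6n/11$ vertices. Choose the part of $I$ inside that set first. As this part is not small, it leaves fewer than $n/4$ vertices available in the other class. So the sum of $\lambda^{|I|}$ over the sets in question is at most
$$
d^{12n/d}(1+\lambda)^{6n/11+n/4}\leq d^{12n/d}q^{-4n/5}.
$$
By (\ref{eq-mode}), their number is at most $e^dd^{12n/d}q^{n/5}\binom{n}{t}\leq e^{-n/d}\binom{n}{t}$. \qed

\subsection{Proof of Theorem \ref{thm-main}}

We will show that
\begin{equation} \label{eq-goal}
i_t(Q_d)=2\binom{n}{t}\exp\left\{\mu+O\left(\varepsilon+\varepsilon^2+1/d\right)\right\}.
\end{equation}
This gives both parts of the theorem. In the range (\ref{range1}) we have $q\geq 2/3$, so $\mu=p(2q)^{d-1}\to\infty$ and $\varepsilon/\mu=d^2/(pq\sqrt{n})=o(1)$. Together with (\ref{eq-sizes}), this shows that the error term and the factor $2$ are absorbed in $e^{o(\mu)}$. In the range (\ref{range2}),
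$$
\varepsilon\leq\sqrt{2}\,d^2\left(1-\frac{2\sqrt{2}\log d}{d}\right)^{d-2}=O\left(d^{2-2\sqrt{2}}\right)=o(1).
$$

\subsubsection{The lower bound}

If $q\leq 1/3$ then $\mu\leq(2/3)^{d-1}$, and the bound $i_t(Q_d)\geq 2\binom{n}{t}$ suffices. Suppose $q>1/3$ and put $L=2\mu+d$. By (\ref{eq-sizes}), $dL$ is both $o(t)$ and $o(n-t)$. Choose a class, then $a\leq L$ vertices in it, and then $t-a$ vertices in the other class avoiding their at most $da$ neighbours. As $L<t/2$, no set arises twice. Using (\ref{eq-ratio}),
\begin{align*}
i_t(Q_d)&\geq 2\sum_{a\leq L}\binom{n}{a}\binom{n-da}{t-a}
=2\binom{n}{t}\sum_{a\leq L}\frac{(t)_a\,(n-t)_{(d-1)a}}{a!\,(n-a)_{(d-1)a}}\\
&\geq 2\binom{n}{t}\left(1-\frac{L}{t}\right)^{L}\left(1-\frac{dL}{n-t}\right)^{dL}\sum_{a\leq L}\frac{\mu^a}{a!}.
\end{align*}
The product of the two powers is $\exp\{-O(d^2L^2/n)\}$, and $d^2L^2/n=O(\varepsilon^2+1/d)$. By Chebyshev's inequality, a Poisson variable of mean $\mu$ exceeds $L$ with probability at most $\mu/(\mu+d)^2\leq 1/d$. So the last sum is at least $(1-1/d)e^\mu$, which proves the lower bound in (\ref{eq-goal}).

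\subsubsection{The upper bound}

By Lemmas \ref{lem-large} and \ref{lem-transfer}, the symmetry between $\cE$ and $\cO$, and Lemma \ref{lem-sum} with $\theta=\eta$,
$$
\frac{i_t(Q_d)}{\binom{n}{t}}\leq e^{-n/d}+2\sum_{A\subseteq\cE~{\rm small}}w(A)e^{\eta|N(A)|}
\leq e^{-n/d}+2\exp\left\{\mu e^{\eta d}+O(\varepsilon^2)\right\}.
$$
Since $\mu(e^{\eta d}-1)=O(\mu d^{3/2}/\sqrt{n})=O(\varepsilon)$, this is the upper bound in (\ref{eq-goal}). \qed

\subsection{Proof of Theorem \ref{thm-uni}}

For an independent set $I$ put $\gamma(I)=\min\{|N(I\cap\cE)|,|N(I\cap\cO)|\}$, and let $\gamma_t$ be the average of $\gamma(I)$ over the independent sets of size $t$. Repeating the upper bound with $\theta=\eta+1/(2d)$ gives
$$
\sum_{|I|=t}e^{\gamma(I)/(2d)}\leq\binom{n}{t}\left(1+2\exp\left\{e\mu+O(\varepsilon^2)\right\}\right).
$$
Divide by $i_t(Q_d)\geq 2\binom{n}{t}$. Jensen's inequality and (\ref{eq-sizes}) give $\gamma_t=O(d(\mu+1))$, which is always $o(n/d)$. If $p\geq 1/2-1/d$, then $\mu\leq(2q)^{d-1}\leq e^2$ and so $\gamma_t=O(d)$. Also $\gamma_n=0$.

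An independent set $I$ of size $t$ can be extended by a vertex in at least $n-t-\gamma(I)$ ways, so
$$
(t+1)\,i_{t+1}(Q_d)\geq(n-t-\gamma_t)\,i_t(Q_d).
$$
Thus $i_{t+1}(Q_d)>i_t(Q_d)$ whenever $n-2t-1>\gamma_t$. For large $C$ this holds for all $t\leq n/2-Cd$ in our range: use $\gamma_t=o(n/d)$ if $p<1/2-1/d$, and $\gamma_t=O(d)$ otherwise.

For the other direction, count the pairs $I\subset J$ of independent sets of sizes $t$ and $t+1$ in which the added vertex lies in a class containing more than half of $I$. Each $I$ is in at most $n-t$ pairs, because $|N(A)|\geq|A|$ for its smaller part $A$. Each $J$ is in at least $t-2\gamma(J)$ pairs. Indeed, if $\gamma(J)<t/2$, then one part of $J$ has at most $\gamma(J)$ vertices, and any vertex of the other part may be deleted. Hence
$$
(t-2\gamma_{t+1})\,i_{t+1}(Q_d)\leq(n-t)\,i_t(Q_d).
$$
For $n/2+Cd\leq t<n$ and large $C$ we have $t-2\gamma_{t+1}>n-t>0$, and so $i_{t+1}(Q_d)<i_t(Q_d)$. \qed

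\end{document}
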